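\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{\lVert#1\rVert_{\omega}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Set addition with two operations below $p^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}Annotation.\end{center}

{\it\small
Semchankau and Shkredov described the dense sets $A\subseteq\F_p$ with
$|A^{r_1}+\dots+A^{r_k}|\ll p^{(k-1)/k}|A|^{1/k}$. For fixed exponents we extend their sharp lower bound and both of their inverse theorems to $|A|\ge p^{\theta}$, $\theta>\theta_k$, where $\theta_k<2/3$ for every $k\ge2$ and $\theta_k\to1/2$. For $k\ge3$ our description covers every element of $A$.}

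\tableofcontents

\section{Introduction}

For $A\subseteq\F_p^*$, $P\subseteq\F_p$ and an integer $r$, put
\[
A^r:=\{a^r:a\in A\},\qquad \sqrt[r]{P}:=\{x\in\F_p^*:x^r\in P\}.
\]
One form of the sum--product phenomenon says that $A$ and $A^{-1}$ cannot both have much additive structure. Balog, Broughan and Shparlinski \cite{BBS} proved
\[
|A+A^{-1}|\gg\min\{\sqrt{p|A|},\ |A|^2/\sqrt p\},
\]
in analogy with Garaev's estimate \cite{Garaev}; for smaller sets see Zhi \cite{Zhi}. The first term is attained by $A=I\cap I^{-1}$, where $I$ is an interval. It is the smaller term only for $|A|\ge p^{2/3}$. A direct use of a Szemer\'edi--Trotter bound replaces the second term by $|A|^{5/4}$ and leaves this threshold unchanged.

Sharp constants have been found for much denser sets. Semchankau \cite{Sem} proved $|A+A^{-1}|\ge(1-o(1))\min\{2\sqrt{p|A|},p\}$ for $|A|\ge p(\log p)^{-1/2+o(1)}$, and Shao \cite{Shao} determined the sum--product constant for dense sets.

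\subsection{The inverse problem}
Fix $k\ge2$, take exponents $r_1,\dots,r_k$, and write
\[
n:=|A|,\quad \alpha:=n/p,\quad s:=p^{\frac{k-1}k}|A|^{1/k},\quad S:=A^{r_1}+\dots+A^{r_k}.
\]
Semchankau and Shkredov \cite{SS} asked which sets satisfy $|S|\le Ks$ for a fixed $K\ge1$. Their answer has the following form.

\begin{definition}
Sets $P_1,\dots,P_k\subseteq\F_p$ \emph{describe} $A$ if
\[
A\subseteq\bigcap_i\sqrt[r_i]{P_i}\qquad\text{and}\qquad
\Big|\bigcap_i\sqrt[r_i]{P_i}\Big|=\frac{1+o(1)}{p^{k-1}}|P_1|\cdots|P_k|.
\]
\end{definition}

They conjectured that for the exponents $(1,-1)$ and $|A|\ge p^{1-c}$, all but $O_{K,\alpha}(1)$ elements of $A$ are described by sets with $|P_1+P_2|\le(1+o(1))Ks$. Their theorems assume that $|A|\gg p$ and that the tuple is \emph{generic}: $(r_i,p-1)=O(1)$ and $(r_i-r_j,p-1)<p^{1-\delta}$ for $i\ne j$, with $\delta>0$ fixed. Under these assumptions they prove
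\begin{itemize}
\item the bound $|S|\ge(1-o(1))\min\{ks,p\}$;
\item a description of all but $o(p)$ elements, with sumset at most $(1+o(1))Ks$;
\item a description of all but $O(1/\alpha)$ elements, with sumset $O(K^{O(1)}s)$, if the exponents are also coprime to $p-1$ and bounded after a common scaling.
\end{itemize}

\subsection{Main results}
With a suitable absolute constant $C_0$, put
\[
\theta_2:=\frac{55}{83}=0.6626\ldots,\qquad
\theta_k:=\min\Big\{\frac{28}{43},\ \frac12+\frac{C_0\log k}{k}\Big\}\quad(k\ge3).
\]

\begin{definition}
A set $A\subseteq\F_p^*$ is \emph{admissible} in either of two cases:
\begin{itemize}
\item[(a)] the $r_i$ are fixed distinct nonzero integers, and $|A|\ge p^\theta$ for a fixed $\theta>\theta_k$;
\item[(b)] the tuple is generic, and $|A|\ge p^{1-c}$ for a sufficiently small $c=c(k,\delta)>0$.
\end{itemize}
\end{definition}

\begin{theorem}[Lower Bound]\label{t:lower}
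If $A$ is admissible, then
\[
|A^{r_1}+\dots+A^{r_k}|\ge(1-o(1))\min\{kp^{\frac{k-1}k}|A|^{1/k},\,p\}.
\]
\end{theorem}

In particular, $|A+A^{-1}|\ge(2-o(1))\sqrt{p|A|}$ for $p^{0.663}\le|A|\le p/4$. The sets $\bigcap_i\sqrt[r_i]{I}$, with $I$ an interval, show that the constant $k$ is sharp.

\begin{theorem}[$99\%$ Characterization]\label{t:99}
Let $A$ be admissible and $|S|\le Ks$. Then, after $o(|A|)$ elements are removed, $A$ is described by sets with
\[
|P_1+\dots+P_k|\le(1+o(1))|S|.
\]
\end{theorem}

The sets we construct are level sets of convolutions of small Wiener norm.

\begin{theorem}[$100\%$ Characterization]\label{t:100}
Let $A$ be admissible and $|S|\le Ks$.
\begin{enumerate}
\item If $k\ge3$, then the whole of $A$ is described by sets with
$|P_1+\dots+P_k|\ll K^{O(1)}s$.
\item If $k=2$ and \textup{(a)} holds, then, after at most $\alpha^{-3/2}\log p$ elements are removed, $A$ is described by sets with $|P_1+P_2|\ll K^3s$. If also $|A|/p^{2/3}\to\infty$ and neither exponent is twice the other, it suffices to remove $O(K^3\alpha^{-1/2})$ elements.
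\end{enumerate}
\end{theorem}

This contains the $100\%$ theorem of \cite{SS}. Indeed, a substitution $x\mapsto x^L$ turns their exponents into bounded odd integers. Also $K^3\alpha^{-1/2}\le1/\alpha$ unless $K^3>\alpha^{-1/2}$, and in that case one can take $P_1=P_2=\F_p$. The order $\alpha^{-1/2}$ cannot be lowered (Remark~\ref{r:sharp}).

The natural goal is $\theta_k=1/2$, since below $p^{1/2}$ Weil's bound does not give the size of $\bigcap_i\sqrt[r_i]{P_i}$ even for intervals. We reach this value only in the limit $k\to\infty$. We do not obtain the factor $1+o(1)$ and a bounded exceptional set simultaneously, and we do not claim that $K^3$ is optimal.

The main task is to control the sparse sets $A^{r_i}$ by functions of bounded Wiener norm. For $k\ge3$ this comes from a self-improving inequality for partial sumsets. For $k=2$ it comes from incidence bounds and a restriction estimate based on the fourth energy. The strategy is a transference in the spirit of Green \cite{Green}.

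\medskip\noindent\textbf{Organization of the paper}
\begin{itemize}
\item \textbf{Section~\ref{s:prelim}} collects notation and known estimates.
\item \textbf{Section~\ref{s:wiener}} introduces majorants and regular functions, and states the key Proposition~\ref{p:key}, which is proved in \textbf{Section~\ref{s:key}}.
\item \textbf{Sections~\ref{s:99}--\ref{s:100}} deduce the three theorems.
\item \textbf{Appendix~\ref{s:app}} proves the incidence bound.
\end{itemize}

\section{Definitions and Preliminary Results}\label{s:prelim}

\subsection{Notation}
All objects depend on a prime $p\to\infty$. It is enough to prove each theorem along a subsequence of an arbitrary sequence of examples, so we pass to subsequences freely. Implied constants may depend on $k$, $\theta$, $K$ and the exponents (in case (b), on the constants in the definition of a generic tuple). In Theorem~\ref{t:100} and Section~\ref{s:100} they do not depend on $K$. The sign $\lesssim$ hides a power of $\log p$.

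We identify sets with their indicators and put $\mu_X=X/|X|$. Norms and inner products use counting measure. Write $A_i=A^{r_i}$. The maps $x\mapsto x^{r_i}$ are $O(1)$-to-one, so $|A_i|\asymp n$. Note that $s^k=p^{k-1}n$.

\subsection{Fourier transform and Wiener norm}
Let $e(x)=e^{2\pi ix/p}$, $\widehat f(\xi)=\sum_xf(x)e(-\xi x)$ and $\wn f=p^{-1}\sum_\xi|\widehat f(\xi)|$. For real functions put
\[
(f*h)(x)=\sum_yf(y)h(x-y),\qquad (f\circ h)(x)=\sum_yf(y)h(y+x).
\]
We have $\|f\|_\infty\le\wn f$ and $\wn{fh}\le\wn f\wn h$. Both $\wn{f*h}$ and $\wn{f\circ h}$ are at most $\|f\|_2\|h\|_2$. The higher energies are $\E_m(X)=\sum_y(X\circ X)(y)^m$. If $w_x(y)=w(y)w(y+x)$, then $\sum_xw_x\circ w_x=(w\circ w)^2$, and hence
\begin{equation}\label{e:id}
\sum_x\|f*w_x\|_2^2=\ip{f\circ f}{(w\circ w)^2}.
\end{equation}

\subsection{Bounds on exponential sums and incidences}
For every nonzero vector $(\xi_1,\dots,\xi_k)$,
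\[
\Big|\sum_{x\in\F_p^*}e(\xi_1x^{r_1}+\dots+\xi_kx^{r_k})\Big|\le\Lambda.
\]
In case (a) we take $\Lambda\asymp\sqrt p$, by Weil's theorem. In case (b) we take $\Lambda=2p^{1-\kappa}$ with $\kappa=\kappa(k,\delta)\in(0,1/2)$, by Bourgain's theorem \cite{Bourgain}, and we let $c=\kappa/5$. Put $W:=(n/\Lambda)^2$, so that $W\to\infty$.

We also use the theorems of Weil and Bombieri \cite{Bombieri} for an absolutely irreducible curve of bounded degree over $\F_p$. It has $p+O(\sqrt p)$ points, and the sum of $e(f)$ over them, poles excluded, is $O(\sqrt p)$ if $f$ is a rational function of bounded degree that is nonconstant on the curve.

\begin{proposition}\label{p:ST}
Let $a\ne b$ be fixed nonzero integers, let $X_1,Y_1,X_2,Y_2\subseteq\F_p$, and put $\Pi=|X_1||Y_1||X_2||Y_2|$. Then
\[
\sum_{x\in\F_p^*}(X_1*Y_1)(x^a)\,(X_2*Y_2)(x^b)\ll\Pi^{2/3}+\Pi/p.
\]
\end{proposition}

The corresponding bound for lines is due to Lewko \cite{Lewko} and to Miao and Xie \cite{MX}. A bound of this shape for general algebraic relations is given by Le Quang-Ham \cite{Le}. We claim no novelty for Proposition~\ref{p:ST}; the appendix derives this exact form by Lewko's method.

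\subsection{Sumsets}
Besides the Cauchy--Davenport theorem, we need two facts from \cite{TV}. By Ruzsa's covering lemma, $X$ is covered by at most $|X+Y|/|Y|$ translates of $Y-Y$. By the Pl\"unnecke--Ruzsa inequality, $|X+Y|\le\lambda|X|$ implies $|mY-m'Y|\le\lambda^{m+m'}|X|$.

\section{Combinatorial properties of the Wiener norm}\label{s:wiener}

We start with a functional form of the algebraic intersection property of \cite{SS}.

\begin{lemma}\label{l:aip}
For nonempty $I\subseteq\{1,\dots,k\}$ and any $f_i:\F_p\to\mathbb C$,
\[
\Big|\sum_{x\in\F_p^*}\prod_{i\in I}f_i(x^{r_i})-p^{1-|I|}\prod_{i\in I}\widehat f_i(0)\Big|\le\Lambda\prod_{i\in I}\wn{f_i}.
\]
\end{lemma}
\begin{proof}
Expand each $f_i$ in its Fourier series. The sum over $x$ is $p-1$ at the zero frequency, and at most $\Lambda$ in absolute value at all others.
\end{proof}

A \emph{majorant} of $X$ is a function $f\ge0$ with $f\ge1$ on $X$. Its \emph{mass} is $\|f\|_1$. The basic example is
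\begin{equation}\label{e:basic}
f=\mu_Y\circ(X+Y),\qquad \|f\|_1=|X+Y|,\qquad \wn f^2\le|X+Y|/|Y|.
\end{equation}
Given $A'\subseteq A$ with $|A'|\ge n/2$, let $\mu_i$ be the distribution of $x^{r_i}$ for uniformly random $x\in A'$. Thus $\|\mu_i\|_\infty\ll1/n$.

\begin{lemma}\label{l:maj}
Fix $i$. Suppose that for each $j\ne i$ the set $(A')^{r_j}$ has a majorant $f_j$ of mass at most $\lambda s$, and that $\prod_{j\ne i}\wn{f_j}\le M$. Then for every real $f$ and every probability measure $\psi$,
\begin{align}
\ip{\mu_i}{f^2}&\le2\lambda^{k-1}\|f\|_2^2/s+2MW^{-1/2}\wn f^2,\label{e:dom}\\
\|\mu_i*\psi\|_2^2&\le4\lambda^{k-1}/s+4M^2W^{-1}\|\psi\|_2^2.\label{e:flat}
\end{align}
\end{lemma}
\begin{proof}
Let $\nu(y)=\sum_{x^{r_i}=y}\prod_{j\ne i}f_j(x^{r_j})$, so that $\mu_i\le2\nu/n$. By Lemma~\ref{l:aip}, $\nu=\beta+\Delta$, where $\beta\le(\lambda s/p)^{k-1}=\lambda^{k-1}n/s$ is a constant and $\|\widehat\Delta\|_\infty\le\Lambda M$. This gives \eqref{e:dom}. For $t=\|\mu_i*\psi\|_2$ we have
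\[
t^2\le\tfrac2n\ip{\nu*\psi}{\mu_i*\psi}\le\tfrac2n(\beta+\Lambda M\|\psi\|_2\,t),
\]
which gives \eqref{e:flat}.
\end{proof}

\begin{definition}
A real function $f$, depending on $p$, is \emph{tame} if $\wn f$ and $\|f\|_2^2/s$ stay bounded as $p\to\infty$. Put
\[
N_i(h)^2:=\limsup_{p\to\infty}\big(\|h\|_2^2/s+\ip{\mu_i}{h^2}\big).
\]
A function $h$ is \emph{$i$-regular} if for every $\eps>0$ there is a tame $f$ with $N_i(h-f)\le\eps$.
\end{definition}

Tame functions are bounded and closed under sums and products. Hence a tame function times an $i$-regular one is $i$-regular. By induction, the powers of a bounded $i$-regular function are $i$-regular.

\begin{proposition}\label{p:key}
Let $A$ be admissible and $|S|\le Ks$. There are $A'\subseteq A$ with $|A'|=(1-o(1))n$ and a constant $C$ such that
\begin{enumerate}
\item $\ip{\mu_i}{f^2}\le C\|f\|_2^2/s+o(1)$ for every $i$ and every tame $f$;
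\item the function $(\mu_2*\dots*\mu_k)\circ S$ is $1$-regular.
\end{enumerate}
\end{proposition}

By approximation, part (1) implies
\begin{equation}\label{e:reg}
\limsup\ip{\mu_i}{h^2}\le C\limsup\|h\|_2^2/s\qquad\text{for all $i$-regular }h.
\end{equation}

\section{Sumsets with pseudorandom sets}\label{s:key}

\subsection{Proof of Proposition~\ref{p:key} for $k\ge3$}
We take $A'=A$. Put $A_I=\sum_{i\in I}A_i$, $t_j=\min_{|I|=j}|A_I|$ and $R_j=s/t_j$. The sequence $R_j$ is nonincreasing. We first show that $R_{k-1}\ll1$.

Given $\varnothing\ne I\subset J$, add the indices of $J\setminus I$ to $I$ one at a time, using \eqref{e:basic} at each step. This \emph{chain} gives majorants of the sets $A_l$, $l\in J\setminus I$. Each has mass at most $|A_J|$, and the product of their Wiener norms is at most $(|A_J|/|A_I|)^{1/2}$. If $|I|=j$ and $|J|=j+m$, Lemma~\ref{l:aip} gives $n\le p(|A_J|/p)^m+\Lambda(|A_J|/t_j)^{1/2}$. Thus
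\begin{equation}\label{e:grow}
t_{j+m}\gg\min\{p\alpha^{1/m},\,Wt_j\}.
\end{equation}

Next fix $i$ and $2\le j\le k-1$, and choose $I\ni i$ with $|I|=j$. The chains from $I$ and from $\{i\}\cup I^c$ to $\{1,\dots,k\}$ give majorants of all $A_l$, $l\ne i$, with $\lambda=K$ and $M^2\ll R_jR_{k+1-j}$. Apply \eqref{e:flat} with $\psi=\mu_{A_J}$, where $i\notin J$ and $|J|=k-2$. Since $\|\mu_i*\psi\|_2^2\ge1/|A_i+A_J|$, we get
\begin{equation}\label{e:self}
R_{k-1}\ll1+R_jR_{k+1-j}R_{k-2}/W.
\end{equation}
For $j=2$ the right side contains $R_{k-1}$, so it suffices to have $R_2R_{k-2}=o(W)$.

\emph{Case} (b). This is clear, since $R_j\ll p^c$ and $W\gg p^{8c}$.

\emph{Case} (a), $\theta>28/43$. Write $\alpha=p^{-\sigma}$. Then $\sigma<15/43$ and $p^{13/43}=o(W)$. Applying Proposition~\ref{p:ST} to majorants of the form \eqref{e:basic} gives $n^3\ll(t_2n)^{4/3}+t_2^2n^2/p$. Hence $t_2\gg p^{1-\tau}$, where
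\[
\tau=\max\{\sigma/2,\ (5\sigma-1)/4\}\le8/43.
\]
For $k=3$ we get $R_2R_1\ll p^{\tau+\sigma/3}\le p^{13/43}$. For $k=4,5$ we get $R_2R_{k-2}\le R_2^2\ll p^{2\tau-2\sigma/5}\le p^{10/43}$. For $k\ge6$, \eqref{e:grow} with $j=1$, $m=3$ gives $t_4\gg p^{1-\sigma/3}$, so again $R_2R_{k-2}\ll p^{\tau+\sigma/3}$.

\emph{Case} (a), $\theta_k<28/43$. Put $q=\lceil k/(2C_0\log k)\rceil$. Then $q\le k/(C_0\log k)$ and $W\gg p^{1/q}$. By \eqref{e:grow}, for $l\ge1$,
\[
t_j\gg p^{1-(l+1)/q}\quad\Longrightarrow\quad t_{j+\lceil q/l\rceil}\gg p^{1-l/q}.
\]
Start from $t_1\ge1$, take $l=q-1,\dots,1$, and then use \eqref{e:grow} once more with $m=3q$. This gives $t_j\gg p^{1-1/(3q)}$ for some $j=O(q\log q)$, and $j\le k/2$ if $C_0$ is large. Now $R_j^3\ll W$, and \eqref{e:self} gives $R_{k-1}\ll1$.

\smallskip
So in all cases \eqref{e:basic} gives each $A_j$ a majorant of mass at most $Ks$ and Wiener norm $O(1)$. Part (1) follows from \eqref{e:dom}. In each case above we also have $s/n=o(W^{k-2})$. Using \eqref{e:flat} $k-2$ times, we find that the convolution $\psi$ of any $k-1$ of the $\mu_i$ satisfies
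\begin{equation}\label{e:psi}
\|\psi\|_2^2\le(4K^{k-1}+o(1))/s.
\end{equation}
This holds for any $A'\subseteq A$ with $|A'|\ge n/2$. Hence $\psi\circ S$ is tame, which proves part (2). \qed

\subsection{Proof of Proposition~\ref{p:key} for $k=2$}
Put $g=s/n=p/s$, so that $p=ng^2$. Given $A'$, let $F=\mu_2\circ S$, and let $F_\eta$ be the part of its Fourier series with $|\widehat\mu_2(\xi)|\ge\eta$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:trunc}
\|F_\eta\|_2^2\le|S|,\quad \|F-F_\eta\|_2^2\le\eta^2|S|,\quad \wn{F_\eta}^2\le\eta^{-2}|S|\,\|\mu_2*\mu_2\|_2^2.
\end{equation}

\emph{Reduction.} It suffices to find $A'$ of size $(1-o(1))n$, a number $\eta_0=o(1)$, and $M\ge1$ with $M^4=o(W)$ and $gM^2\ll W$, such that
\begin{itemize}
\item[(i)] both sets $(A')^{r_i}$ have majorants of mass $O(s)$ and Wiener norm at most $M$;
\item[(ii)] $\wn{F_{\eta_0}}^2\le M$ and $\ip{\mu_1}{(F-F_{\eta_0})^2}=o(1)$.
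\end{itemize}
Indeed, \eqref{e:dom} then gives part (1). By \eqref{e:flat}, $\|\mu_2*\mu_2\|_2^2\ll1/s$, so $F_\eta$ is tame for each fixed $\eta>0$. Applying \eqref{e:dom} to $F_{\eta_0}-F_\eta$ and using (ii) gives $N_1(F-F_\eta)\ll\eta$, which proves part (2).

In case (b) take $A'=A$, $\eta_0=0$ and $M\asymp g$, with the majorants $\mu_2\circ S$ and $\mu_1\circ S$.

From now on assume (a), so $W\asymp n/g^2$. Put $L=\max\{1,g^4/n\}$. Since $\theta>55/83$, we have $n\ge g^{55/14}p^{c'}$ for some $c'>0$. Hence $L^2\le g$, and for some $c''>0$,
\begin{equation}\label{e:range}
L^{11}g^3/n+L^{12}g^7/n^2+L^{16}g^2/n\ll p^{-c''}.
\end{equation}
(When $L>1$, the three terms are $g^{47}/n^{12}$, $g^{55}/n^{14}$ and $g^{66}/n^{17}$.)

\begin{lemma}\label{l:pop}
Let $A^\circ\subseteq A$, $\{i,j\}=\{1,2\}$ and $B=(A^\circ)^{r_i}$. Suppose that $f=h*S$, with $h\ge0$, is a majorant of $(A^\circ)^{r_j}$. If $tp/(n\|f\|_1)$ exceeds a sufficiently large constant, then
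\[
|\{B\circ B\ge t\}|\ll n^2s^2\|h\|_1\|h\|_2^2\,t^{-3}.
\]
\end{lemma}
\begin{proof}
Call this set $Y$. Then
\[
t|Y|\le\sum_{b\in B}(B*Y)(b)\le\sum_{x}(B*Y)(x^{r_i})f(x^{r_j}).
\]
Write $h$ as the integral of the sets $H_v=\{h>v\}$, $v>0$. By Proposition~\ref{p:ST},
\[
t|Y|\ll(ns|Y|)^{2/3}\int_0^\infty|H_v|^{2/3}\,dv+n|Y|\,\|f\|_1/p.
\]
The last term can be absorbed. Since $|H_v|\le\min\{\|h\|_1/v,\|h\|_2^2/v^2\}$, the integral is $O(\|h\|_1^{1/3}\|h\|_2^{2/3})$.
\end{proof}

\emph{Step 1: initial energies.} Taking $h=\mu_{-A_i}$ gives $|\{A_i\circ A_i\ge t\}|\ll ns^2/t^3$ for $t$ above a constant multiple of $n/g$. Summing dyadically,
\begin{equation}\label{e:E23}
\E_2(A_i)\ll Ln^3/g,\qquad \E_3(A_i)\lesssim\mathcal E:=Ln^4/g^2.
\end{equation}

\emph{Step 2: better majorants.} We claim that
\begin{equation}\label{e:KK}
\|B\circ S\|_2^2\gtrsim n^2s/L^2\qquad\text{for }B\subseteq A_2,\ |B|\gtrsim n.
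\end{equation}
This is the third-energy argument of Schoen and Shkredov \cite{SchS}; see also \cite{LR}. Let $r=B\circ B$ and $B_x=B\cap(B-x)$. The Katz--Koester inclusion $A_1+B_x\subseteq S\cap(S-x)$ gives $(S\circ S)(x)\ge|A_1|^2r(x)^2/\|A_1*B_x\|_2^2$ whenever $r(x)>0$. By \eqref{e:id} and H\"older's inequality, $\sum_x\|A_1*B_x\|_2^2\lesssim\mathcal E$. So the Cauchy--Schwarz inequality gives
\[
\|B\circ S\|_2^2=\ip r{S\circ S}\gtrsim n^2\Big(\sum_xr(x)^{3/2}\Big)^2\Big/\mathcal E.
\]
On the other hand, $A_1+B\subseteq S$ implies
\[
n^3/g\lesssim\|A_1*B\|_2^2=\ip{A_1\circ A_1}r\lesssim\mathcal E^{1/3}\Big(\sum_xr(x)^{3/2}\Big)^{2/3}.
\]
Together these prove \eqref{e:KK}.

Among probability measures $w$ on $A_2$ with $w\le(\log p)/n$, choose one that minimizes $\|G\|_2$, where $G=w\circ S$. The set $\{w\ge1/(2n)\}$ carries at least half of the mass, so it has size $\gtrsim n$. Thus $\lambda:=s/\|G\|_2^2\lesssim L^2$ by \eqref{e:KK}.

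If $b\in A_2$ and $w(b)<(\log p)/n$, we may move $w$ slightly towards the point mass at $b$. Minimality then gives $(G\circ S)(b)\ge\|G\|_2^2$. Hence $f_2:=(\lambda/s)\,G\circ S$ is at least $1$ on all but $n/\log p$ elements of $A_2$. We have $f_2=h*S$ with $h\ge0$, $\|h\|_1\ll\lambda$ and $\|h\|_2^2=\lambda/s$. Construct $f_1$ symmetrically. Then
\[
\|f_i\|_1\lesssim L^2s,\qquad\|f_i\|_2^2\lesssim L^2s,\qquad\wn{f_i}\lesssim L.
\]

The set $A^\circ=\{x\in A:f_1(x^{r_1})\ge1,\ f_2(x^{r_2})\ge1\}$ has size $(1-o(1))n$. For $B=(A^\circ)^{r_i}$, Lemma~\ref{l:pop} gives $|\{B\circ B\ge t\}|\lesssim L^4sn^2/t^3$ above a threshold $t_0\lesssim L^2n/g$. Therefore
\begin{equation}\label{e:E4}
\E_4(B)\lesssim t_0\mathcal E+L^4sn^3\lesssim L^3n^5/g^3+L^4n^4g.
\end{equation}

\emph{Step 3: a restriction estimate.} Let $\eta_0^2=L^{-3}(\log p)^{-C_1}$, with $C_1$ large. We show that (ii) holds, with some $M\lesssim L^4$, for every $A'\subseteq A^\circ$ with $|A'|\ge n/2$. The bound on $\wn{F_{\eta_0}}$ follows from \eqref{e:trunc} and \eqref{e:E23}.

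Put $H=F-F_{\eta_0}$. Then $H=\mu_2\circ u$ for a real function $u$ with $\|u\|_2^2\le|S|$. Define
\[
\nu(y)=f_1(y)\sum_{x^{r_1}=y}f_2(x^{r_2}),\qquad\beta=\|f_2\|_1/p\lesssim L^2/g,\qquad\Delta=\nu-\beta f_1.
\]
Since $\mu_1\le2\nu/n$, we need $\ip\nu{H^2}=o(n)$. The main term is
\[
\beta\ip{f_1}{H^2}\le\beta\wn{f_1}\eta_0^2|S|\lesssim L^3\eta_0^2n,
\]
which is $o(n)$ by the choice of $C_1$.

Lemma~\ref{l:aip} gives $\|\widehat\Delta\|_\infty\lesssim L^2\sqrt p$. Applied to $f_1^2$ and $f_2^2$, it gives $\|\nu\|_2^2\lesssim L^4n$. Also $\|\beta f_1\|_2^2\lesssim L^6n/g\le L^4n$. Hence
\[
\|\Delta\circ\Delta\|_2^2\le\|\widehat\Delta\|_\infty^2\|\Delta\|_2^2\lesssim L^8pn.
\]
With $w_x(y)=\mu_2(y)\mu_2(y+x)$, we have
\[
\ip\Delta{H^2}=\sum_{x,z}(\Delta*w_x)(z)\,u(z)u(z+x).
\]
By the Cauchy--Schwarz inequality and \eqref{e:id}, its square is at most $|S|^2\ip{\Delta\circ\Delta}{(\mu_2\circ\mu_2)^2}$. Apply Cauchy--Schwarz once more, followed by \eqref{e:E4}:
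\[
\ip\Delta{H^2}^4\ll\frac{s^4}{n^8}\|\Delta\circ\Delta\|_2^2\,\E_4\big((A^\circ)^{r_2}\big)\lesssim n^4\Big(\frac{L^{11}g^3}n+\frac{L^{12}g^7}{n^2}\Big).
\]
By \eqref{e:range}, $\ip\Delta{H^2}=o(n)$, as required.

\emph{Step 4: conclusion.} Apply Step 3 to $A^\circ$ itself. Since $F=1$ on $A_1$, we have $4F_{\eta_0}(x^{r_1})^2\ge1$ for all but $o(n)$ elements $x\in A^\circ$. The function $4F_{\eta_0}^2$ has mass at most $4|S|$ and Wiener norm $\lesssim L^4$. Do the same with the indices exchanged, and let $A'$ be what remains of $A^\circ$. Then (i) holds with $M\lesssim L^4$, and Step 3 applied to $A'$ gives (ii). The conditions $M^4=o(W)$ and $gM^2\ll W$ follow from \eqref{e:range}. \qed

\section{Proof of the 99\% Theorem}\label{s:99}

Let $A'$ and $\mu_i$ be as in Proposition~\ref{p:key}. We first replace the measures $\mu_i$ by sets of size comparable to $s$.

\begin{lemma}\label{l:model}
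Let $F$ be $i$-regular, with $0\le F\le1$, $\|F\|_1\le Ks$ and $\ip{\mu_i}F=1-o(1)$. Then, along a subsequence, there is an $i$-regular set $Q$ with $|Q|\asymp s$, $\mu_i(Q)=1-o(1)$, and $F\ge1-o(1)$ on $Q$.
\end{lemma}
\begin{proof}
We may assume that $\|F^m\|_1/s\to\gamma_m$ for each $m$. These limits decrease to some $\gamma$. For fixed $m$ we have $\ip{\mu_i}{F^m}\to1$. Choose $m(p)\to\infty$ so slowly that $H=F^{m(p)}$ satisfies
\[
\|H\|_1/s\to\gamma,\qquad\|H^2\|_1/s\to\gamma,\qquad\ip{\mu_i}H\to1.
\]
Let $Q=\{H\ge1/2\}$, so that $F\ge2^{-1/m(p)}$ on $Q$. The pointwise bound $|Q(x)-H(x)|\le2H(x)(1-H(x))$ gives $N_i(Q-H)=0$, $\mu_i(Q)\to1$ and $|Q|/s\to\gamma$. Also $N_i(F^m-H)^2\le\gamma_m-\gamma$, so $Q$ is $i$-regular. Finally, $\gamma\ge1/C$ by \eqref{e:reg}.
\end{proof}

For $i=1,\dots,k$ in turn, let $Q_i$ be the set given by Lemma~\ref{l:model} for
\[
F_i=(\mu_{Q_1}*\dots*\mu_{Q_{i-1}}*\mu_{i+1}*\dots*\mu_k)\circ S.
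\]
The lemma applies to $F_1$, which is $1$-regular by Proposition~\ref{p:key} and equals $1$ on $A_1$. For $i\ge2$, the function $F_i$ is tame because $|Q_1|\gg s$, and $\ip{\mu_i}{F_i}=\ip{\mu_{Q_{i-1}}}{F_{i-1}}=1-o(1)$. At the end, $\ip{\mu_{Q_k}}{F_k}=1-o(1)$. That is,
\begin{equation}\label{e:ae}
\text{all but $o(s^k)$ tuples in $Q_1\times\dots\times Q_k$ have their sum in $S$.}
\end{equation}

The next lemma uses the Fourier sampling idea of Croot, \L aba and Sisask \cite{CLS}.

\begin{lemma}\label{l:periods}
For each $i$, each $\eps>0$ and all large $p$, there is a set $T_i$ with $|T_i|\gg_\eps s$ such that $|Q_i\triangle(Q_i+t)|\le\eps s$ for all $t\in T_i$.
\end{lemma}
\begin{proof}
Fix $k-2$ of the other variables in \eqref{e:ae}. We obtain a translate $U$ of $S$ and a set $Z$ with $|Z|\gg s$ such that $|(Q_i+z)\setminus U|=o(s)$ uniformly for $z\in Z$. The function $w=\mu_Z\circ U$ satisfies $0\le w\le1$ and $\|w\|_1\le Ks$.

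Given $\eta>0$, take a tame $f$ with $\|Q_i-f\|_2^2\le\eta s$. Draw $m$ independent frequencies $\xi$ with probabilities proportional to $|\widehat f(\xi)|$. Let $f'$ be the average of the corresponding functions $\wn f\,\widehat f(\xi)|\widehat f(\xi)|^{-1}e(\xi x)$. Then $\mathbb E|f'(x)-f(x)|^2\le\wn f^2/m$ for every $x$. So for some $m=O_\eta(1)$ and some choice of $f'$ we have $\ip w{|Q_i-f'|^2}\le4\eta s$. Thus at least half of the $z\in Z$ satisfy
\[
\sum_{x\in U}|Q_i(x-z)-f'(x-z)|^2\le8\eta s.
\]
Apply the pigeonhole principle to the values of the $m$ characters at these $z$. We find among them a set $Z'$ with $|Z'|\gg_\eta s$ such that $\|f'(\cdot-z)-f'(\cdot-z')\|_\infty^2\le\eta$ for $z,z'\in Z'$. Then $|(Q_i+z)\triangle(Q_i+z')|\ll\eta s$. Take $\eta$ small and $T_i=Z'-z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:99}]
Fix a small $\eta>0$, apply Lemma~\ref{l:periods} with $\eps=\eta^3$, and put
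\begin{equation}\label{e:fi}
f_i=Q_i*\mu_{T_i},\qquad P_i=\{f_i\ge1-\eta\}.
\end{equation}
Then $f_i$ is tame, $0\le f_i\le1$ and $\|f_i-Q_i\|_1\le\eta^3s$. Hence $|P_i\triangle Q_i|\le\eta^2s$. Applying \eqref{e:reg} to $f_i-Q_i$ gives $\mu_i(P_i)\ge1-C\eta-o(1)$.

\emph{The sumset.} Let $x_i\in P_i$, and choose $y_i\in T_i$ independently and uniformly. With probability at least $1-k\eta$, every $x_i-y_i$ lies in $Q_i$. By \eqref{e:ae}, the probability that this happens while $\sum_i(x_i-y_i)\notin S$ is at most $o(s^k)/\prod_i|T_i|=o(1)$. So the function $S*\mu_{T_1}*\dots*\mu_{T_k}$, whose mass is $|S|$, is at least $1-k\eta-o(1)$ on $P_1+\dots+P_k$. Thus
\[
|P_1+\dots+P_k|\le|S|/(1-k\eta-o(1)).
\]

\emph{The intersection.} If $\phi$ is a fixed polynomial with $\phi(0)=0$, Lemma~\ref{l:aip} gives
\[
\sum_x\prod_i\phi(f_i(x^{r_i}))=p^{1-k}\prod_i\sum_y\phi(f_i(y))+o(n).
\]
In particular, $\sum_x\prod_if_i(x^{r_i})\ll n$. Approximating $\phi(t)/t$ uniformly by polynomials therefore extends the formula to continuous $\phi$ that vanish near $0$. Squeeze the indicator of $[1-\eta,1]$ between two such functions, with values in $[0,1]$, that agree outside $[\eta/2,1-\eta/2]$. At most $2\eta^2s$ points are mapped into this interval by $f_i$. Hence
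\[
\Big|\bigcap_i\sqrt[r_i]{P_i}\Big|=p^{1-k}|P_1|\cdots|P_k|+O(\eta^2n)+o(n),
\]
and the main term is $\asymp n$.

Now let $\eta\to0$ sufficiently slowly with $p$. The resulting sets $P_i$ describe $A_0:=A\cap\bigcap_i\sqrt[r_i]{P_i}$, and $|A\setminus A_0|=o(n)$.
\end{proof}

\section{Proof of the Lower Bound}

We may assume that $|S|\le ks$. The sets from Theorem~\ref{t:99} satisfy
\begin{equation}\label{e:prod}
|P_1|\cdots|P_k|\ge(1-o(1))p^{k-1}n=(1-o(1))s^k.
\end{equation}
By the Cauchy--Davenport theorem and the inequality of arithmetic and geometric means,
\[
(1+o(1))|S|\ge\min\Big\{\sum_i|P_i|-k+1,\ p\Big\}\ge(1-o(1))\min\{ks,p\}.
\]
This proves Theorem~\ref{t:lower}. \qed

\section{Proof of the 100\% Theorem}\label{s:100}

Let $P_i$ and $A_0$ be the final sets of Section~\ref{s:99}. For any $A^\sharp\subseteq A$, the sets
\[
P_i':=P_i\cup(A^\sharp)^{r_i}
\]
describe $A^\sharp$, because $|P_i'\setminus P_i|=o(n)$. It remains to bound their sumset. By \eqref{e:prod}, $K^{1-k}s\ll|P_i|\ll Ks$.

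\subsection{The case $k\ge3$}
Take $A^\sharp=A$ and put $U_i=\sum_{j\ne i}A_0^{r_j}$. By \eqref{e:psi} with $A'=A_0$, we have $|U_i|\gg K^{1-k}s$. Since $A_i+U_i\subseteq S$, the set $A_i$ is covered by $O(K^k)$ translates of $U_i-U_i$.

Let $V=P_2+\dots+P_k$. Then $P_1$ is covered by $O(K^k)$ translates of $V-V$, so each $U_i$ is covered by $O(K^k)$ translates of $2V-V$. It follows that $P_1'+\dots+P_k'$ is covered by $O(K^{O(1)})$ translates of $3kV-3kV$. As $|P_1+V|\ll K^k|P_1|$, the Pl\"unnecke--Ruzsa inequality completes the proof. \qed

\subsection{The case $k=2$}
Let $f_1,f_2$ be the tame functions \eqref{e:fi} for a small \emph{fixed} $\eta$. Then $\|f_i\|_1=(1+o(1))|P_i|$ and $\|f_i-P_i\|_1\le(\eta^3+o(1))s$. Also $f_1(x^{r_1})f_2(x^{r_2})\ge1/2$ for at least half of the $x\in A$. Below, $O_*$ may depend on $K$ and on the bounds for $\wn{f_i}$.

Put $d=(r_1,r_2)$, $a=r_1/d$, $b=r_2/d$, and
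\[
\nu(y)=f_2(y)\sum_{x^b=y}f_1(x^a),\qquad\beta=\|f_1\|_1/p,\qquad\Delta=\nu-\beta f_2.
\]
Since $z+A_2\subseteq S$ for $z\in A_1$, we have $\nu\circ S\ge n/(4d)$ on $A_1$. Let $Z$ be the set of $z\in A_1$ with $(\Delta\circ S)(z)\ge n/(8d)$. For $z\in A_1\setminus Z$ we get $\beta(f_2\circ S)(z)\ge n/(8d)$. If $\eta$ is small in terms of $K$, this gives
\[
|P_2\cap(S-z)|\gg s^2/|P_1|.
\]

Fix one representation $v=z+y$ of each $v\in(A_1\setminus Z)+P_2$. For $y'\in P_2\cap(S-z)$ and $x\in P_1$, the map
\[
(v,y',x)\mapsto(z+y',\ y+x,\ y'+x)\in S\times(P_1+P_2)^2
\]
is injective: the image determines $v$, hence $z$ and $y$, hence $y'$ and $x$. Therefore $|(A_1\setminus Z)+P_2|\ll K^3s$.

Remove from $A$ all $x$ with $x^{r_1}\in Z$, and do the same with the indices exchanged. The remaining set $A^\sharp$ has $|P_1'+P_2'|\ll K^3s$. It remains to bound $|Z|$.

Lemma~\ref{l:aip} for the exponents $a,b$ gives $\|\widehat\Delta\|_\infty=O_*(\sqrt p)$. By Parseval's identity, $|Z|=O_*(ps/n^2)=O_*(\alpha^{-3/2})$. This proves the first assertion.

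Now suppose that $n/p^{2/3}\to\infty$ and $a\ne2b$. We claim that
\begin{equation}\label{e:point}
(\Delta\circ\Delta)(t)=O_*(\sqrt p)=o(n^2/s)\qquad(t\ne0).
\end{equation}
Put $\phi(y)=f_2(y)f_2(y+t)$ and expand $\Delta\circ\Delta$ into four terms. By Lemma~\ref{l:aip}, the three terms other than $(\nu\circ\nu)(t)$ each equal $\beta^2\|\phi\|_1+O_*(\sqrt p)$, up to sign. The fourth is
\[
(\nu\circ\nu)(t)=\sum_{v^b-u^b=t}\phi(u^b)f_1(u^a)f_1(v^a).
\]
Fourier expansion and the theorems of Weil and Bombieri give the same value for this sum, provided that $1,u^b,u^a,v^a$ are linearly independent on the curve.

To check this, we may assume $b>0$, by inverting $u$ and $v$. The curve is absolutely irreducible by Eisenstein's criterion. A linear relation must involve $v^a$. Since $(a,b)=1$, it would put $v$ in $\overline\F_p(u)$, which forces $b=1$. But $(u+t)^a$ is not in the span of $1,u,u^a$ when $a<0$ or $a\ge3$. This proves \eqref{e:point}.

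Since $\nu\ll1$, Lemma~\ref{l:aip} gives $\|\Delta\|_2^2\ll\|\nu\|_1+\beta\|f_2\|_1\ll K^2n$. Finally,
\[
n^2|Z|^2\ll\ip{\Delta*Z}S^2\le|S|\big(|Z|\,\|\Delta\|_2^2+o(|Z|^2n^2/s)\big).
\]
Thus $|Z|\ll K^3s/n=K^3\alpha^{-1/2}$. \qed

\begin{remark}\label{r:sharp}
Take the exponents $(1,-1)$, a small fixed $\alpha$, and $I=\{1,\dots,\lfloor\sqrt\alpha\,p\rfloor\}$. Let $Z$ consist of $\lfloor\alpha^{-1/2}/3\rfloor$ nonzero residues for which the sets $z+I-I$ are disjoint. Then $A=(I\cap I^{-1})\cup Z$ has size $(\alpha+o(1))p$ and $|S|\le3s$.

Suppose that $P_1,P_2$ describe a set $A^\sharp\subseteq A$ of size $(1-o(1))n$, with $|P_1+P_2|\le\lambda s$. Then $|2P_1-P_1|\ll\lambda^{O(1)}s$ by the Pl\"unnecke--Ruzsa inequality. For $B=A^\sharp\cap I\cap I^{-1}$, \eqref{e:flat} with the majorant $I$ gives $|B-B|\gg s$. The sets $z+B-B$ with $z\in Z\cap A^\sharp$ are disjoint subsets of $2P_1-P_1$. So $A^\sharp$ misses all but $O(\lambda^{O(1)})$ elements of $Z$.
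\end{remark}

\section{Appendix}\label{s:app}

We prove Proposition~\ref{p:ST}, following Lewko \cite{Lewko}. Let $D=|a|+|b|$ and $\gamma(u)=(u^a,u^b)$, and take $p$ large. Put $m=|X_1||X_2|$ and $N=|Y_1||Y_2|$; by symmetry, $1\le m\le N$. We count triples $(z,y,u)$ with $z\in X_1\times X_2$, $y\in Y_1\times Y_2$ and $z+y=\gamma(u)$. Each $z$ occurs in at most $D\sqrt N$ of them.

Let $d=\lfloor\min\{(mN)^{1/3},p/(4D)\}\rfloor$. If $d<2\sqrt N$, the trivial bound $Dm\sqrt N$ suffices. Otherwise put $h=\lceil4DN/d\rceil$, so that $h+Dd<p$.

\emph{The polynomial.} Work in the ring $\overline\F_p[z_1,z_2,u^{\pm1}]$. The \emph{width} of an element is the difference between its extreme exponents of $u$. Since $\binom{d+2}2(h+1)>N(Dd+h+1)$, there is a nonzero $G$ of degree at most $d$ in $z$ and width at most $h$ that vanishes identically on every curve $\Gamma_y=\{(\gamma(u)-y,u)\}$. We may take $G$ squarefree.

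The derivation $\partial=u\partial_u+au^a\partial_{z_1}+bu^b\partial_{z_2}$ is tangent to every $\Gamma_y$. Write $G=G_0G_1$, where $G_1$ is the product of the irreducible factors $\Psi$ with $\Psi\mid\partial\Psi$. Each $\Gamma_y$ lies in the zero set of $G_0$ or of $G_1$.

\emph{Curves in $G_1=0$.} In the coordinates $(z-\gamma(u),u)$ we have $\partial=u\partial_u$. Comparing degrees and extreme exponents, $\Psi\mid\partial\Psi$ forces $\partial\Psi$ to be a constant multiple of $\Psi$. So in these coordinates all exponents of $u$ in $\Psi$ are congruent modulo $p$. They differ by at most $h+Dd<p$, so they are equal. Hence, up to a unit, $G_1=\Phi(z-\gamma(u))$ with $\deg\Phi\le d$.

A point $z$ occurs in at most $h$ triples from these curves, unless $G_1(z,u)\equiv0$. In that case the closure of $z-\gamma$ is a component of $\Phi=0$. Distinct $z$ give distinct components, since an irreducible curve of degree less than $p$ that is invariant under a nonzero translation is a line. So there are at most $d$ such points. These curves therefore contribute at most $mh+Dd\sqrt N\ll mh+d^2$ triples.

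\emph{Curves in $G_0=0$.} Suppose that $z$ occurs in $\rho(z)$ triples from these curves. The function $(\partial^jG_0)(z,u)$ has width at most $h+Dj$ and has $\rho(z)$ nonzero roots. So it vanishes identically for $j<(\rho(z)-h)/D$.

Let $\mathbb K=\overline\F_p(u)$. By the Leibniz rule,
\[
J_{z,l}=\{f\in\mathbb K[z_1,z_2]:(\partial^jf)(z)=0\text{ for all }j<l\}
\]
is an ideal containing the $l$th power of the maximal ideal at $z$. If $\ell$ is the first coordinate minus its value at $z$, then $\ell^j\in J_{z,j}\setminus J_{z,j+1}$ for $j<p$. So $J_{z,l}$ has codimension at least $l$ for $l<p$.

Both $G_0$ and $\partial G_0$ lie in $J_{z,l}$ for $l=\max\{0,\lceil(\rho(z)-h)/D\rceil-1\}<p$. They are coprime, by the definition of $G_0$, and have degree at most $d$. By B\'ezout's theorem, these numbers $l$ sum to at most $d^2$. Hence $\sum_z\rho(z)\le m(h+D)+Dd^2$.

The total is $O(mN/d+d^2)=O((mN)^{2/3}+mN/p)$. \qed

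\end{document}
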